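\documentclass[11pt,reqno]{amsart}

\usepackage[american]{babel}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cA}{\mathcal{A}}

\title[A short proof of $L^2$-cutoff for the averaging process]{A short proof of $L^2$-cutoff for the averaging process on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
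Caputo, Quattropani and Sau showed that the averaging process on a random $d$-regular graph has an $L^2$-cutoff, at a time whose formula changes at $d=10$. We give a short elementary proof of their theorem. Both formulas, and the threshold between them, come from one explicit eigenfunction of a birth-and-death chain, which takes the place of generating functions and singularity analysis. The chain is compared with the process on the graph by a monotone coupling of distances and a birthday bound.
\end{abstract}

\maketitle

\section{Introduction, model, and main result}

A sequence of Markov processes has a \emph{cutoff} if its distance from equilibrium falls from large to small during a period much shorter than the time at which the fall occurs \cite{AD,LevinPeres}. Random walks on random regular graphs are a basic example \cite{LS,LP}. For the \emph{averaging process}, studied systematically by Aldous and Lanoue \cite{AL}, cutoff is known on the complete graph \cite{CDSZ}, and on hypercubes and complete bipartite graphs \cite{CQS23}. On random regular graphs, $L^2$-cutoff was proved by Caputo, Quattropani and Sau \cite{CQS26}, and $L^1$-cutoff was later proved by Yao and Zhang \cite{YZ}. This note gives a simpler proof of the $L^2$ result.

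Let $G=(V,E)$ be a graph on $V=\{1,\dots,n\}$, whose edges carry independent Poisson clocks of rate $1$. The state of the averaging process at time $t$ is a probability vector $\eta_t$ on $V$. At each ring of an edge $xy$, the entries at $x$ and $y$ are both reset to their arithmetic mean. We start from $\eta_0=\delta_1$, write $\pi\equiv 1/n$, and measure the distance from equilibrium in $L^2(\pi)$:
\begin{equation}\label{eq:Phi}
\Phi(t):=\E_{\delta_1}\!\left[\left\|\frac{\eta_t}{\pi}-1\right\|_2^2\right]
=n\,\E_{\delta_1}\bigg[\sum_{x\in V}\eta_t(x)^2\bigg]-1\ .
\end{equation}
The expectation is over the clocks only, so $\Phi$ depends on $G$.

\subsection{Main result}
Fix $d\ge3$, and let $G$ be uniformly distributed among the simple $d$-regular graphs on $V$. We write $\Prob$ and $\Ex$ for probability and expectation over $G$. Limits are taken as $n\to\infty$ with $dn$ even, and $c,C$ denote positive constants that depend only on $d$. Set
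\begin{equation}\label{eq:gamma}
\gamma:=\begin{dcases}
\frac{2\sqrt{d-1}}{d}&\text{if }d\le10\ ,\\
\frac{\big(3\sqrt{d-1}-\sqrt{d-9}\big)\sqrt{d-1}}{4d}&\text{if }d\ge10\ .
\end{dcases}
\end{equation}
The two expressions agree at $d=10$, and both lie in $(0,1)$. Define
\[
\lambda:=d(1-\gamma)\ ,\qquad T(a):=\frac{\log n}{\lambda}+a\log\log n\ ,\qquad a\in\R\ .
\]

\begin{theorem}[$L^2$-cutoff, {\cite[Theorem 1.1]{CQS26}}]\label{th:main}
For every $d\ge3$ there is $a_0>0$ such that, for all $a>a_0$ and $\eps>0$,
\begin{align}
\lim_{n\to\infty}\Prob\big(\Phi(T(-a))>\eps\big)&=1\ ,\label{eq:lb}\\
\lim_{n\to\infty}\Prob\big(\Phi(T(a))<\eps\big)&=1\ .\label{eq:ub}
\end{align}
\end{theorem}

The statement in \cite{CQS26} is recovered by letting $a\to\infty$ in \eqref{eq:lb} and \eqref{eq:ub}.

\subsection{Further remarks and earlier work}

\subsubsection{Comparison with the original proof}
The only earlier proof that we know is that of \cite{CQS26}, and we keep its outline. The reduction to a birth-and-death chain with a slow bond is due to that paper. So are the statement of Proposition \ref{prop:lb}, and the plan of proving the upper bound by an annealed estimate followed by the Aldous--Lanoue inequality. No result of \cite{CQS26} is assumed here. The simplifications are the following.

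\begin{enumerate}
\item In \cite{CQS26}, the return probability of the chain is obtained by computing a generating function, deciding which of five candidate singularities are removable, applying transfer theorems in three regimes of $d$, and passing from discrete to continuous time. A window of order $\log\log n$ does not see polynomial factors in this probability. Up to such factors, both bounds follow from one positive eigenfunction and the Cauchy--Schwarz inequality (Section \ref{sec:BD}). This is the main simplification.
\item The lower bound in \cite{CQS26} uses a process with additional long-range jumps on the universal cover, Duhamel's formula, and a monotonicity property of birth-and-death kernels. We compare the jump rates of the distance in $G$ directly with those of the chain.
\item The annealed estimate becomes a birthday bound, with no truncation or tail estimate.
\end{enumerate}

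Two classical facts are quoted without proof: the configuration model is simple with probability bounded away from zero, and random regular graphs are expanders. The sharp eigenvalue bound of Friedman \cite{Fri}, which \cite{CQS26} quotes for the second fact, is not needed. Unlike \cite{CQS26}, we do not determine the exact polynomial factor in the return probability for $d\le10$.

\subsubsection{Origin of the tools}
The two-walk representation and the $L^2$ contraction come from \cite{AL}. Monotone couplings of birth-and-death processes are standard \cite{Lin}, and so is revealing a random graph along a walk \cite{BS,LS}. Our use of Cauchy--Schwarz adapts the classical argument for on-diagonal heat kernel lower bounds; see, e.g., \cite{CG}. It is a quantitative instance of Shnol's principle that a slowly growing generalized eigenfunction gives a point of the spectrum; see, e.g., \cite{BD}. For $d\le10$, our eigenfunction is modeled on the spherical function of the regular tree at the edge of its spectrum; see, e.g., \cite{Woe}.

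\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Two walks and a birth-and-death chain}
Start two walks $X,Y$ at vertex $1$. When an edge rings, each walk located at one of its endpoints crosses it with probability $1/2$, using its own coin. Write $\P^G$ for the law of the Markov chain $(X,Y)$. Given the clocks, $X_t$ and $Y_t$ are independent, and by induction on the rings each has law $\eta_t$. Therefore \eqref{eq:Phi} becomes
\begin{equation}\label{eq:dual}
\Phi(t)=n\,\P^G(X_t=Y_t)-1\ .
\end{equation}

\begin{definition}[Slow-bond chain, \cite{CQS26}]\label{def:BD}
Let $Z$ be the continuous-time chain on $\N_0=\{0,1,2,\dots\}$ that starts at $0$, jumps from $k$ to $k+1$ at rate $p_k$, and jumps from $k$ to $k-1$ at rate $q_k$, where
\[
(p_k,q_k):=\begin{cases}
(d/2,\ 0)&\text{if }k=0\ ,\\
(d-1,\ 1/2)&\text{if }k=1\ ,\\
(d-1,\ 1)&\text{if }k\ge2\ .
\end{cases}
\]
Let $\cA$ be its generator and $R_t=e^{t\cA}$ its transition kernel.
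\end{definition}

Both halves of the theorem use the following link between $Z$ and the walks.

\begin{lemma}\label{lem:rates}
Suppose that the two walks, on a simple graph, occupy vertices $u,v$ of degree $d$ at distance $k<\infty$. Their next transition changes the distance by at most one. The distance increases at rate at most $p_k$ and decreases at rate at least $q_k$. If the graph is a tree, these rates are exactly $p_k$ and $q_k$.
\end{lemma}

\begin{proof}
If $k=0$, each of the $d$ edges at $u$ separates the walks at rate $1/2$. If $k=1$, the edge $uv$ merges them at rate $1/2$ and otherwise leaves them adjacent. Each of the other $2(d-1)$ edges at $u$ or $v$ moves one walk at rate $1/2$, giving distance $1$ or $2$. If $k\ge2$, each of the $2d$ edges at $u$ or $v$ moves one walk at rate $1/2$. Two of these edges are the end edges of a geodesic from $u$ to $v$, and they decrease the distance. In a tree, every move along an edge off the geodesic increases the distance.
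\end{proof}

The next estimate, proved in Section \ref{sec:BD}, is all that we need to know about $Z$.

\begin{proposition}\label{prop:BD}
For all $t\ge1$,
\[
c\,t^{-3}e^{-\lambda t}\le R_t(0,0)\le e^{-\lambda t}\ .
\]
\end{proposition}

\subsection{Lower bound}
The lower bound does not use the randomness of the graph.

\begin{proposition}\label{prop:lb}
For every simple $d$-regular graph $G$ and every $t\ge0$,
\[
\P^G(X_t=Y_t)\ge R_t(0,0)\ .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main} (lower bound)]
Fix $a>3/\lambda$. By \eqref{eq:dual} and Propositions \ref{prop:BD} and \ref{prop:lb}, for $n$ large and every $G$,
\[
\Phi(T(-a))\ge c\,(\log n)^{a\lambda-3}-1\ .
\]
The right-hand side diverges, which proves \eqref{eq:lb}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lb}]
Let $D_t$ be the distance in $G$ between $X_t$ and $Y_t$. We couple $(X,Y)$ with $Z$ as follows. While $D<Z$, they move independently. While $D=Z$, Lemma \ref{lem:rates} lets us accompany every upward jump of $D$ by an upward jump of $Z$, and every downward jump of $Z$ by a downward jump of $D$. All remaining transitions occur separately. Since $D_0=Z_0=0$ and all jumps have size one, $D_t\le Z_t$ for all $t$. In particular, $Z_t=0$ implies $X_t=Y_t$.
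\end{proof}

\subsection{Upper bound}
Let $\gap$ be the largest constant such that
\[
\frac12\sum_{xy\in E}\big(f(x)-f(y)\big)^2\ge\gap\sum_{x\in V}f(x)^2
\qquad\text{whenever }\sum_{x\in V}f(x)=0\ .
\]
A ring of $xy$ lowers $\sum_z\eta(z)^2$ by $\frac12(\eta(x)-\eta(y))^2$. Taking $f=\eta_t-\pi$ gives $\Phi'\le-\gap\cdot\Phi$, and hence the Aldous--Lanoue inequality
\begin{equation}\label{eq:AL}
\Phi(t+u)\le e^{-\gap\cdot u}\,\Phi(t)\ ,\qquad t,u\ge0\ .
\end{equation}

By \cite{Bol88}, there is $\iota=\iota(d)>0$ such that, with probability tending to one, every $S\subset V$ with $|S|\le n/2$ is joined to its complement by at least $\iota|S|$ edges. On this event, Cheeger's inequality \cite[Chapter 13]{LevinPeres} gives $\gap\ge g:=\iota^2/(4d)$. Thus
\begin{equation}\label{eq:gap}
\Prob(\gap\ge g)\longrightarrow1\ .
\end{equation}
So it suffices to show that $\Phi(T(0))$ is at most a power of $\log n$, and a first moment bound does this.

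\begin{lemma}\label{lem:annealed}
For all large $n$ and all $t\ge0$,
\[
\Ex\big[\P^G(X_t=Y_t)\big]\le C\left(R_t(0,0)+\frac{(1+t)^2}{n}\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main} (upper bound)]
We have $e^{-\lambda T(0)}=1/n$. Hence \eqref{eq:dual}, Lemma \ref{lem:annealed} and Proposition \ref{prop:BD} give $\Ex[\Phi(T(0))]\le C\log^2n$. By Markov's inequality, $\Phi(T(0))\le\log^3n$ with probability tending to one. By \eqref{eq:AL} and \eqref{eq:gap}, for $a>0$ we then have
\[
\Phi(T(a))\le(\log n)^{3-ag}
\]
with probability tending to one. This proves \eqref{eq:ub} for $a>3/g$, and the theorem holds with $a_0=3/\min\{\lambda,g\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:annealed}]
In the configuration model, each vertex has $d$ half-edges, and the $dn$ half-edges are paired uniformly at random. The resulting multigraph is simple with probability tending to $e^{-(d^2-1)/4}$, and conditionally on being simple it has the law of $G$ \cite{Bol80}. The walks are defined on a multigraph in the same way, with one clock per edge. It is therefore enough to prove the stated bound for $\bar\Prob(X_t=Y_t)$, where $\bar\Prob$ is the joint law of the multigraph and the walks.

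We reveal the pairing as the walks move. Whenever a vertex is visited for the first time, starting with vertex $1$ at time $0$, we pair its unpaired half-edges one by one. To find a partner for a half-edge, we draw uniformly from all $dn$ half-edges, repeating until we obtain a different, unpaired one. This produces the law $\bar\Prob$, because the walks use only the edges at their current positions, and the unrevealed part of the pairing is always uniform.

Call a vertex \emph{seen} if it is vertex $1$ or an endpoint of a revealed edge. Call a draw a \emph{collision} if it falls at a seen vertex, and let $\tau$ be the time of the first collision. Any other draw is accepted and attaches a new leaf to the revealed graph. So before $\tau$ the revealed graph is a tree, in which the occupied vertices have degree $d$. Attaching leaves does not change distances. By Lemma \ref{lem:rates}, the distance between the walks in this tree therefore jumps with the rates of $Z$, and it can be coupled to equal $Z$ before $\tau$. Consequently,
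\begin{equation}\label{eq:split}
\bar\Prob(X_t=Y_t)\le R_t(0,0)+\bar\Prob(\tau\le t)\ .
\end{equation}

Let $M$ be the number of draws made by time $t$, not counting those after the first collision. The event $\{M\ge j\}$ is decided before the $j$th draw. On this event exactly $j$ vertices have been seen before that draw, so it is a collision with conditional probability $j/n$. Hence
\[
\bar\Prob(\tau\le t)=\sum_{j\ge1}\frac jn\,\bar\Prob(M\ge j)\le\frac{\bar\Ex[M^2]}{n}\ .
\]
Each jump of the pair $(X,Y)$ visits at most one new vertex. Thus $M\le d(N+1)$, where $N$ is the number of jumps by time $t$. The pair jumps at rate at most $d$, so $N$ is stochastically dominated by a Poisson variable of mean $dt$. It follows that $\bar\Ex[M^2]\le C(1+t)^2$, and \eqref{eq:split} gives the claim.
\end{proof}

\section{Proof of Proposition \ref{prop:BD}}\label{sec:BD}

Throughout this section, $s:=\sqrt{d-1}>1$.

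\subsection{An explicit eigenfunction}

\begin{lemma}\label{lem:h}
There is a function $h$ on $\N_0$ such that $\cA h=-\lambda h$ and
\begin{equation}\label{eq:hbound}
0<h(k)\le2(k+1)\,s^{-k}\ ,\qquad k\in\N_0\ .
\end{equation}
\end{lemma}

\begin{proof}
The equation $\cA h=-\lambda h$ is the same as $(\cA+d)h=d\gamma h$, that is,
\begin{align*}
\tfrac d2\big(h(0)+h(1)\big)&=d\gamma\,h(0)\ ,\\
\tfrac12\big(h(0)+h(1)\big)+s^2h(2)&=d\gamma\,h(1)\ ,\\
h(k-1)+s^2h(k+1)&=d\gamma\,h(k)\ ,\qquad k\ge2\ .
\end{align*}
These equations hold with $h(0):=1/\gamma$ and $h(k):=w(k)$ for $k\ge1$, provided that
\begin{equation}\label{eq:w}
w(0)=1\ ,\qquad w(1)=2-\frac1\gamma\ ,\qquad w(k-1)+s^2w(k+1)=d\gamma\,w(k)\quad(k\ge1)\ .
\end{equation}
Indeed, in that case $\frac12(h(0)+h(1))=1=w(0)$. It remains to solve \eqref{eq:w}.

\smallskip\noindent\emph{Case $d\le10$.}
Here $d\gamma=2s$, so the recursion has the double characteristic root $1/s$. Since $d=s^2+1$, the solution is
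\[
w(k)=(1+\kappa k)\,s^{-k}\ ,\qquad
\kappa=s\Big(2-\frac{s^2+1}{2s}\Big)-1=\frac{(s-1)(3-s)}{2}\ .
\]
As $1<s\le3$, we have $0\le\kappa\le1/2$.

\smallskip\noindent\emph{Case $d\ge10$.}
Put $r:=\sqrt{d-9}$, so that $s^2-r^2=8$ and $9s^2-r^2=8d$. Put also
\[
\theta:=\frac{s-r}{2s}=\frac{4}{s(s+r)}\ .
\]
From $d\gamma=s(3s-r)/4$ we get
\[
\frac1\gamma=\frac{3s+r}{2s}=2-\theta\ ,\qquad
\frac1\theta+s^2\theta=\frac{s(s+r)}4+\frac{s(s-r)}2=d\gamma\ .
\]
So the solution is $w(k)=\theta^k$. As $s+r\ge4$, we have $0<\theta\le1/s$.

\smallskip
In both cases $0<w(k)\le(k+1)s^{-k}$ and $0<h(0)=2-w(1)<2$, which gives \eqref{eq:hbound}.
\end{proof}

\subsection{From the eigenfunction to the return probability}

\begin{proof}[Proof of Proposition \ref{prop:BD}]
Both $h$ and the jump rates are bounded, so $R_th=e^{-\lambda t}h$. Evaluating at $0$ gives
\begin{equation}\label{eq:eigen}
\sum_{k\ge0}R_t(0,k)\,h(k)=e^{-\lambda t}h(0)\ ,\qquad t\ge0\ .
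\end{equation}
All terms are nonnegative, and keeping only the term $k=0$ gives $R_t(0,0)\le e^{-\lambda t}$.

For the lower bound, note that $Z$ is reversible with respect to the measure
\[
m(0)=1\ ,\qquad m(k)=d(d-1)^{k-1}\quad(k\ge1)\ .
\]
Since $m(k)\le2s^{2k}$, the bound \eqref{eq:hbound} gives $m(k)h(k)^2\le8(k+1)^2$. Reversibility also gives
\[
\sum_{k\ge0}\frac{R_{t/2}(0,k)^2}{m(k)}=\sum_{k\ge0}R_{t/2}(0,k)\,R_{t/2}(k,0)=R_t(0,0)\ .
\]
Split the sum in \eqref{eq:eigen}, taken at time $t/2$, at an integer $K\ge1$, and apply Cauchy--Schwarz to the terms with $k<K$:
\begin{equation}\label{eq:CS}
e^{-\lambda t/2}h(0)\le\bigg(R_t(0,0)\sum_{k<K}m(k)h(k)^2\bigg)^{1/2}+\sup_{k\ge K}h(k)\ .
\end{equation}
By \eqref{eq:hbound}, $h$ decays exponentially. So for $t\ge1$ we can choose $K\le Ct$ such that the supremum is at most half of the left-hand side. The sum over $k<K$ is at most $8K^3$, and therefore
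\[
R_t(0,0)\ge\frac{h(0)^2}{32K^3}\,e^{-\lambda t}\ge c\,t^{-3}e^{-\lambda t}\ .\qedhere
\]
\end{proof}

We end with two remarks that are not needed for the proof.

\begin{remark}[The threshold $d=10$]
The value of $\gamma$ can be found from \eqref{eq:w} without knowing it in advance. The choice $\gamma=2s/d$ is the bottom of the spectrum for two independent walks on the tree. It gives a positive solution exactly when $\kappa\ge0$, that is, when $d\le10$. On the other hand, a geometric solution $w(k)=\theta^k$ with $\theta\ne1$ requires $(d-1)\theta(1-\theta)=2$. This equation has a root in $(0,1/s]$ exactly when $d\ge10$, and that root gives the second line of \eqref{eq:gamma}.
\end{remark}

\begin{remark}[The regime $d>10$]
For $d>10$ we have $\theta<1/s$. Hence $d\gamma=1/\theta+s^2\theta>2s$, which is the slowdown relative to the random walk found in \cite{CQS26}. Moreover, $h\in\ell^2(m)$, so letting $K\to\infty$ in \eqref{eq:CS} gives $R_t(0,0)\ge c\,e^{-\lambda t}$ with no polynomial loss.
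\end{remark}

\end{document}
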